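# Exact mean-field theory of the barrier gap and thermal avalanches in logarithmic creep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disordered solids under constant load creep logarithmically, through bursts of activated rearrangements. A recent theory traces this behavior to a slowly opening gap in the distribution of barriers. That theory borrows the criticality of the bursts from the stationary state, leaves three exponents undetermined, and is restricted to systems smaller than a thermal length. We remove these limitations in the mean-field elastoplastic model that keeps the fat-tailed noise of elastic interactions. For linear barriers we find an exact aging solution at every temperature, which gives the creep law with its prefactor and the full shape of the gap. For any barrier exponent and any smoothly evolving gap, we show that thermal avalanches are critical at all ages at low temperature. Their exponents are fixed by the pseudogap exponent $\theta$: $\tau=3/2$, $\beta=1-\theta$ and $\nu d_f=2\theta$. These values are close to those reported in two-dimensional simulations. In large systems, the waiting time distribution develops a peak at its cutoff, and we compute the ratio of this cutoff to the age.

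**Introduction:** A crumpled sheet under a weight keeps compacting for weeks, by an amount logarithmic in time [1]. The compaction proceeds through cascades of local instabilities, separated by ever longer pauses [2]. Models of amorphous solids loaded below their yield stress behave in the same way [3].

Korchinski, Shohat, Lahini and Wyart [3] explained these observations by a gap in the distribution of local barriers that widens with age. They extended to creep the thermal avalanches known from stationary glassy dynamics [4,5]. Later work has examined the spatial organization of these avalanches and their dependence on temperature and size [6–8]; see Ref. [9] for a review. To our knowledge, their criticality during aging has not been derived, and the creep exponents have only been fitted.

In this letter, we derive these properties in a mean-field model. We first solve its aging dynamics exactly at finite temperature. We then treat general aging histories at low temperature, and obtain the statistics of avalanches and waiting times, including in systems far larger than the thermal length. Finally, we compare the exponents with published simulations.

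**A mean-field approach:** We consider $N$ blocks of stabilities $x_i$, in a thermal version of the model of Refs. [10,11].

(i) A block yields at rate $\lambda(x)=e^{-E/T}$, where $E=x^\alpha$ for $x>0$ and $\lambda$ is non-increasing in $x$. Each event advances the strain $\gamma$ by $1/N$.

(ii) The yielding block moves from $x'$ to some $x>x'$, drawn from a bounded density $\rho(x|x')$.

(iii) At each event every block is shifted by $-v/N$, where $v(\gamma)$ is set by the loading, and receives an independent kick. The kick is the increment, over a strain $1/N$, of a symmetric Lévy flight with jump density $\mu(\xi)=A/\xi^2$ for $|\xi|<\ell$. This is the distribution of stress changes produced by a sign-changing kernel decaying as $1/r^d$.

The distribution of stabilities obeys

$$\partial_\gamma P=v\,\partial_xP+\mathcal LP-J+\int\rho(x|x')J(x')\,dx',\qquad J=\frac{\lambda P}{\dot\gamma},\qquad \dot\gamma=\int\lambda P\,dx. \tag{1}$$

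Here $\mathcal Lf(x)=\frac12\int[f(x+\xi)+f(x-\xi)-2f(x)]\mu(\xi)d\xi$, and $J$ is the normalized distribution of stabilities at which blocks yield.

As is usual for such models [11–13], we take large populations of blocks to self-average, so that Eq. (1) describes $N\to\infty$. We do not prove this law of large numbers. Our statements about Eq. (1) are proved in Appendices A–C, and the avalanche statistics are derived asymptotically in Appendix D.

**Existing arguments:** Ref. [3] considers systems smaller than the thermal length, where the weakest block yields first. A gap $x_g$ forms, with $E_g=x_g^\alpha$ and $\dot\gamma\sim e^{-E_g/T}$. Activated stabilities are taken to follow $J\sim(x_g-x)^{-\beta}$. An avalanche is a run of $S$ events separated by waiting times $\Delta t<t_0$. The predictions are

$$P(S)\sim S^{-\tau}g(S/S_c),\qquad S_c\sim[T\ln(t_g/t_0)]^{-\nu d_f},\qquad P(\Delta t)\sim\Delta t^{-1}e^{-\Delta t/t_g}, \tag{2}$$

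with $t_g$ proportional to the age $t$. The exponents $\beta$, $\tau$, $\nu d_f$ and the ratio $t_g/t$ are not computed.

For the athermal model, Lin and Wyart found a pseudogap $P\sim x^\theta$ with $\theta=\pi^{-1}\arctan(\pi A/v)$ [11]. They also found that in steady flow blocks become unstable with density $|x|^{\theta-1}$ [12]. Popović *et al.* [13] solved the steady low-temperature flow for Gaussian noise, and noted that they had no solution for fat tails.

**Exact aging solution:** Take $\alpha=1$, with $\lambda=e^{-x/T}$ for all $x$. Let yielding raise $x$ by an exponentially distributed amount, whose mean is our unit of stability. Write $v=1-K$. The mean stability then grows as $K\gamma$, so $K>0$ is a hardening modulus. We show that, at every $T$, Eq. (1) has the solution

$$P=p(x-x_g),\qquad J=j(x-x_g),\qquad x_g=x_g(0)+K\gamma. \tag{3}$$

*Extremal limit:* Let $X_\gamma$ be the Lévy flight with an added drift $-1$, and let $M$ be its all-time maximum. At $T=0^+$, the profile $p_0$ is the law of $M$ plus an independent unit exponential variable. The profile $j_0$ is the law of the position of $X$, relative to a very distant level, when it first falls below that level. These densities lie on opposite sides of the gap. For $u\to0^+$ (Appendix A),

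$$p_0(u)\simeq a\,u^\theta,\qquad j_0(-u)\simeq R\,\theta a\,u^{\theta-1}, \tag{4}$$

where $\theta=\pi^{-1}\arctan(\pi A)$, $R=\sqrt{1+\pi^2A^2}$ and $a>0$. Since extremal dynamics does not depend on $\alpha$, this solution holds for all $\alpha$.

*Finite temperature:* Introduce independent variables $U_n$ and $V_n$, with densities proportional to $p_0(u)e^{-nu/T}$ and $j_0(u)e^{nu/T}$. Let $y$ be the law of

$$Y=\sum_{n\ge1}\big(U_n+V_n-\langle U_n+V_n\rangle\big). \tag{5}$$

Our first main result is that the exact profiles are the convolutions

$$p=p_0*y,\qquad j=j_0*y. \tag{6}$$

Temperature therefore acts exactly as a random displacement of the gap. The mechanism is that multiplying $p$ by the Arrhenius factor turns each $U_n$ into $U_{n+1}$ and each $V_n$ into $V_{n-1}$, which converts $p$ into $j$ (Appendix B). As $T\to0$, the rounding takes a form that depends only on $\theta$:

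$$\langle e^{-zY/T}\rangle\to e^{c_Ez}\,\Gamma(1+z)^{1+\theta}\,\Gamma(1-z)^{\theta},\qquad |z|<1, \tag{7}$$

where $c_E$ is Euler's constant.

*Logarithmic creep:* With $Z=\int e^{-u/T}p(u)du$, the strain rate is exactly $\dot\gamma=Ze^{-x_g/T}$. Hence, at all times,

$$\gamma=\frac TK\ln\Big(1+\frac t{t_*}\Big),\qquad t_*=\frac{T}{KZ}\,e^{x_g(0)/T},\qquad Z\simeq\frac{e^{c_E}\,T}{R}\quad(T\to0). \tag{8}$$

The same profiles hold for any hardening law $H(\gamma)$, with $v=1-H'$ and $x_g=x_g(0)+H(\gamma)-H(0)$. In particular, $K=0$ gives the steady thermal flow for fat-tailed noise. Its prefactor is linear in $T$, whereas Gaussian noise gives $T^2$ [13].

**Extension to general aging histories:** We now allow any $\alpha$, $\rho$ and continuous $v(\gamma)$. This includes yield stress materials whose gap grows by the exhaustion of weak blocks. Let $T\to0$ at fixed strain, and define the gap by $T\ln\dot\gamma\to-E_g$, as in Ref. [13]. Since $J=\lambda P/\dot\gamma$, $P$ vanishes below $x_g$ and $J$ vanishes above it. While the gap grows, $t=\int d\gamma/\dot\gamma$ gives $E_g=T\ln t$ to leading order.

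Like Ref. [3], we assume that the gap evolves smoothly; a continuous derivative suffices. We also take $P$ to be a bounded, positive, classical solution above the gap. Appendix C then shows that

$$P(x_g+u)=u^{\theta+o(1)},\qquad J(x_g-u)=u^{\theta-1+o(1)},\qquad \cot\pi\theta=\frac{v+dx_g/d\gamma}{\pi A}, \tag{9}$$

with $0<\theta<1$. The motion of the gap thus enters the exponents, and $\beta=1-\theta$ at every age.

Moreover, $J$ has no $\delta$-peak at the gap. The fraction of events that occur within a distance $u$ of the gap therefore vanishes as

$$Q(u)\equiv\int_{x_g-u}^{x_g}J\,dx=u^{\theta+o(1)}. \tag{10}$$

In the exact solution, $Q\simeq Ra\,u^\theta$.

*Thermal avalanches:* We take $N\to\infty$ and $T\to0$ with $T\ln N\to h$, where $0\le h<E_g$. The case $h=0$ covers sizes that grow as any power of $1/T$. For $h>0$, the system is exponentially larger than the thermal length.

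A threshold $t_0$ selects the depth

$$u=x_g-(T\ln t_0)^{1/\alpha}\simeq\frac{T\ln(t/t_0)}{\alpha x_g^{\alpha-1}}, \tag{11}$$

where the second form holds for $u\ll x_g$. Let $u_h$ be the depth at which the barrier equals $E_g-h$.

For $u>u_h$, an avalanche is a branching process in which each event has on average $1-Q(u)$ offspring (Appendix D). By Eq. (10), this process becomes critical at the gap, with no appeal to stationarity. For small $u$ and $S$ of order $S_c$,

$$P(S)\simeq\frac{e^{-S/S_c}}{\sqrt{2\pi\sigma^2S^3}},\qquad S_c=\frac{2\sigma^2}{Q(u)^2}\sim\big[T\ln(t/t_0)\big]^{-2\theta}. \tag{12}$$

Here $\sigma^2$ is the offspring variance, equal to one if yielding always brings a block above the gap. Our second main result is therefore

$$\tau=\tfrac32,\qquad \beta=1-\theta,\qquad \nu d_f=2\theta. \tag{13}$$

For comparison, the random-neighbor Bak–Sneppen model has the same $\tau$, but $\beta=0$ and a cutoff exponent $2$ [14].

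Criticality does not follow from the mere existence of a gap. If each event kicks only finitely many blocks, so that $\mu$ is integrable, the exact solution has $Q(0^+)>0$ (Appendix A). Then $S_c$ stays bounded as $u\to0$. In this model, scale-free avalanches during aging require the long-range noise, as was argued for athermal loading in Ref. [15].

*Waiting time distribution:* For $h>0$, Appendix D gives

$$\mathrm{Prob}(\Delta t>t_0)\simeq Q(u)\,e^{-t_0/t_g},\qquad t_g=\frac1{N\dot\gamma\,Q(u_h)}. \tag{14}$$

This holds both for $u>u_h$ and for $t_0$ of order $t_g$. For $h=0$ it holds at any $u>0$, where the exponential equals one. When $Q\propto u^\theta$, Eq. (14) corresponds to the logarithmically binned density

$$\Delta t\,P(\Delta t)\simeq Q\left[\frac{\theta}{\ln(t/\Delta t)}+\frac{\Delta t}{t_g}\right]e^{-\Delta t/t_g},\qquad Q\propto\big[T\ln(t/\Delta t)\big]^{\theta}. \tag{15}$$

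The first term is the $1/\Delta t$ law of Eq. (2), with its logarithmic correction now determined. The second term is absent from Eq. (2). It describes pauses between independent avalanches, and produces a peak at $\Delta t\approx t_g$ that exceeds the plateau by a factor of order $\ln N$.

In the exact solution, $\dot\gamma\simeq T/(Kt)$ at late times, so that

$$\frac{t_g}{t}\simeq\frac{K}{NT\,Q(T\ln N)}. \tag{16}$$

The cutoff is thus proportional to the age, with a computed coefficient.

Because $T\ln(t/t_g)\to h$, Eq. (12) can be written $S_c\sim[T\ln(t_g/t_0)+T\ln N]^{-2\theta}$. This reduces to Eq. (2) for $h=0$. In larger systems, the growth of $S_c$ saturates as $t_0$ approaches $t_g$. Independent avalanches then merge, and the mean size grows as $\langle S\rangle=e^{t_0/t_g}/Q(u_h)$.

**Agreement with simulations:** Ref. [3] measured all three exponents in a two-dimensional elastoplastic model. We compare them with Eq. (13), using the range $\theta=0.5$–$0.57$ measured independently for two-dimensional solids at the yield stress (collected in Ref. [11]).

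| Exponent | Prediction | Value for $\theta=0.5$–$0.57$ | Measured [3] |
|---|---|---|---|
| $\tau$ | $3/2$ | 1.5 | $1.5\pm0.1$ |
| $\beta$ | $1-\theta$ | 0.43–0.50 | $\approx0.4$ |
| $\nu d_f$ | $2\theta$ | 1.00–1.14 | $\approx1.05$ |

No parameter is fitted to the creep data. The comparison is nevertheless only indicative. These values of $\theta$ were not measured during creep, and mean-field theory underestimates $\theta$ itself in two dimensions [11]. The table therefore tests the relations in Eq. (13), and not the formula for $\theta$.

Ref. [3] also reports a peak in the distribution of $\ln(t_g/\Delta t)$, and a merging of avalanches as $t_0\to t_g$. Both are qualitatively consistent with Eq. (14).

**Discussion:** In mean field, the gap picture of creep needs no input from the stationary state. Fat-tailed noise depletes the density just above the moving gap, so every block that crosses the gap does so by a jump. Each event then triggers exactly one other on average, and a single exponent controls the activated barriers, the avalanches and the waiting times. Measuring $\theta$, $\beta$ and $\nu d_f$ at the same age would test this directly, as would the size dependence in Eq. (16).

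We have not shown that arbitrary initial states converge to Eq. (3), although Eqs. (9)–(15) do not require it. Spatial correlations can also change the exponents. Undriven two-dimensional models have $\tau\approx1.25$–$1.3$ [4], and the value $\tau\approx2$ found in crumpled sheets [3] is not explained here.

## Appendix A: Extremal solution

Write $\hat f(s)=\int e^{-su}f(u)du$. Inserting Eq. (3) in Eq. (1) gives $p'+\mathcal Lp-j+\rho*j=0$, with $\hat\rho=1/(1+s)$. For imaginary $s$ this reads

$$\psi(s)\,\hat p(s)=\frac{s}{1+s}\,\hat j(s),\qquad \psi(s)=s+\int(\cosh s\xi-1)\,\mu(\xi)\,d\xi, \tag{A1}$$

where $\langle e^{-sX_\gamma}\rangle=e^{\gamma\psi(s)}$.

We use the following standard facts on the Wiener–Hopf factorization of a Lévy process drifting to $-\infty$ [16]. One has $-\psi(s)=\phi_+(s)\phi_-(-s)$, where $\phi_\pm$ are the Laplace exponents of the upward and downward record heights. They satisfy

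$$\langle e^{-sM}\rangle=\frac{\phi_+(0)}{\phi_+(s)},\qquad \frac{\phi_-(s)}{s}=D+\int_0^\infty e^{-su}\,\bar\Pi(u)\,du,$$

$$\ln\phi_\pm(s)=\text{const}+\int_0^\infty\frac{d\gamma}{\gamma}\Big\langle\big(e^{-\gamma}-e^{-s|X_\gamma|}\big)\mathbf 1_{\pm X_\gamma>0}\Big\rangle. \tag{A2}$$

Here $D\ge0$, and $\bar\Pi(u)\ge0$ is the rate of downward record jumps larger than $u$, which vanishes for $u>\ell$.

Since $\psi'(0)=1$, we have $\phi_+(0)\phi_-'(0)=1$. Therefore

$$\hat p_0(s)=\frac{\phi_+(0)}{(1+s)\,\phi_+(s)},\qquad \hat j_0(s)=\phi_+(0)\,\frac{\phi_-(-s)}{-s} \tag{A3}$$

define probability distributions on $[0,\infty)$ and $[-\ell,0]$. Substitution shows that they solve Eq. (A1).

To obtain their behavior at the gap, compare $X$ with the flight $X^0$ that has $\ell=\infty$. The variable $X^0_\gamma/\gamma$ has a Cauchy law of center $-1$ and width $\pi A$, so it is positive with probability $\theta$. Frullani's integral in Eq. (A2) then gives $\phi^0_+\propto s^\theta$ and $\phi^0_-\propto s^{1-\theta}$.

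The two flights coincide up to strain $\gamma$ except with probability at most $2A\gamma/\ell$. The difference of their integrands in Eq. (A2) is thus bounded for $\gamma<1$, uniformly in $s$. For $\gamma>1$ and $s\ge1$, the $s$-dependent terms are dominated by their integrable values at $s=1$. Dominated convergence gives, with $c_\pm>0$,

$$\phi_+(s)\simeq c_+s^\theta,\qquad \phi_-(s)\simeq c_-s^{1-\theta}\qquad(s\to\infty).$$

It follows that $D=0$, so $j_0$ has no $\delta$-peak. Karamata's Tauberian theorem gives $p_0(u)\simeq\mathrm{Prob}(M\le u)\simeq au^\theta$, with $a=\phi_+(0)/[c_+\Gamma(1+\theta)]$.

Below the gap, the equation reduces to $j_0=\mathcal Lp_0+\rho*j_0$, whose last term is bounded. Hence

$$j_0(-u)\simeq Aa\int_0^\infty\frac{u'^\theta\,du'}{(u+u')^2}=\frac{\pi A}{\sin\pi\theta}\,\theta a\,u^{\theta-1}.$$

This is Eq. (4), since $\pi A/\sin\pi\theta=R$. Equivalently,

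$$\hat p_0(s)\simeq a\Gamma(1+\theta)\,s^{-1-\theta},\qquad \hat j_0(-s)\simeq Ra\,\Gamma(1+\theta)\,s^{-\theta}. \tag{A4}$$

Equation (A3) also holds for integrable $\mu$. In that case $X$ starts by drifting downward, and $\mathrm{Prob}(M=0)>0$. The density $p_0$ jumps by this amount at $u=0$, and $p_0'$ must be balanced by an equal $\delta$-peak in $j_0$. Thus $Q(0^+)=\mathrm{Prob}(M=0)>0$.

## Appendix B: Solution at finite temperature

Equation (A1) is linear and translation invariant, so it is solved by Eq. (6) for any $y$. It remains to show that $j=e^{-bu}p/Z$, where $b=1/T$. Our construction adapts the infinite products used for exponential functionals of Lévy processes [17].

The sum in Eq. (5), truncated at $n=m$, has the transform

$$\hat y_m(s)=\prod_{n=1}^m\frac{\hat p_0(s+nb)}{\hat p_0(nb)}\,\frac{\hat j_0(s-nb)}{\hat j_0(-nb)}\,e^{s\langle U_n+V_n\rangle}. \tag{B1}$$

By Taylor's formula, the logarithm of the $n$th factor is $s^2/2$ times a sum of variances of tilted versions of $p_0$ and $j_0$. At large tilt $q$ these variances are $O(q^{-2})$. This follows from Eq. (A4) and the bound $u^2e^{-qu}\le Cq^{-2}e^{-qu/2}$.

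For real $|s|\le b$ and $n\ge2$, the logarithm is therefore $O(n^{-2})$, uniformly at low $T$. The series (5) and the product (B1) both converge.

The following ratio telescopes:

$$\frac{\hat p_0(s+b)\,\hat y_m(s+b)}{\hat j_0(s)\,\hat y_m(s)}=C_m\,\frac{\hat p_0\big(s+(m+1)b\big)}{\hat j_0(s-mb)},$$

where $C_m$ does not depend on $s$. By Eq. (A4), the right-hand side divided by its value at $s=0$ tends to one as $m\to\infty$. Hence

$$\hat p(s+b)=Z\,\hat j(s),\qquad -b\le s\le0. \tag{B2}$$

Uniqueness of the Laplace transform gives $j=e^{-bu}p/Z$. Then $\dot\gamma=Ze^{-x_g/T}$, which integrates to Eq. (8).

Now set $s=zb$ and let $T\to0$. By Eq. (A4), the $n$th factor of Eq. (B1) tends to

$$\big[(1+z/n)^{-1}e^{z/n}\big]^{1+\theta}\,\big[(1-z/n)^{-1}e^{-z/n}\big]^{\theta}.$$

The uniform bound above allows us to take the limit factor by factor. Weierstrass's product for $\Gamma$ then gives Eq. (7). Finally, Eq. (B2) at $s=-b/2$ yields

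$$Z=\frac{\hat p_0(b/2)}{\hat j_0(-b/2)}\,\frac{\hat y(b/2)}{\hat y(-b/2)}\simeq\frac{2T}{R}\,e^{c_E}\,\frac{\Gamma(3/2)}{\Gamma(1/2)}=\frac{e^{c_E}T}{R}.$$

## Appendix C: Edge of a moving gap

In the frame $u=x-x_g(\gamma)$, Eq. (1) becomes

$$\partial_\gamma P=(w\,\partial_u+\mathcal L)P+F\quad(u>0),\qquad J=\mathcal LP+F\quad(u<0). \tag{C1}$$

Here $w=v+dx_g/d\gamma$, and $F=\int\rho J$ is bounded and non-negative.

We bound $P$ by comparison with powers of $u$, a standard method for operators of this type [18]. Let $u_+^\eta$ equal $u^\eta$ for $u>0$ and zero otherwise. For $0<|\eta|<1$ and small $u>0$, one has [11,12]

$$(w\,\partial_u+\mathcal L)\,u_+^\eta=\eta\,u^{\eta-1}\,[\,w-\pi A\cot\pi\eta\,]+O(1). \tag{C2}$$

Fix a strain $\gamma_0$, and define $\theta$ by $w(\gamma_0)=\pi A\cot\pi\theta$. For $0<\eta<1$, the bracket has the sign of $\eta-\theta$. By continuity of $w$, it stays away from zero on some interval $[\gamma_0-\Delta,\gamma_0]$. We apply the maximum principle on this interval, in a strip $0<u<r$.

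*Upper bound:* For $0<\eta<\theta$, take

$$\Phi=C\big[u_+^\eta+r^\eta(\gamma_0-\gamma)/\Delta\big].$$

For small $r$ and $C\ge1$, the negative term $u^{\eta-1}$ dominates all the bounded terms, so $\Phi$ is a supersolution. If also $Cr^\eta\ge\sup P$, then $\Phi\ge P$ at $\gamma_0-\Delta$ and outside the strip. Hence $P\le Cu^\eta$ at $\gamma_0$.

Continuity of $P$ at $u=0$ need not be assumed. One can add $\epsilon u_+^{\eta'}$ with $\theta-1<\eta'<0$, which is a supersolution by Eq. (C2), and then let $\epsilon\to0$.

*Lower bound:* For $\theta<\eta<1$, take

$$\Phi=c\big[u_+^\eta-(r+\ell)^\eta(\gamma_0-\gamma)/\Delta\big].$$

For small $r$ this is a subsolution. Only values at $u\le r+\ell$ influence the strip. In that range, $\Phi\le0$ at $\gamma_0-\Delta$ and for $u\le0$. For small $c$, positivity of $P$ gives $\Phi\le P$ on $[r,r+\ell]$. Hence $P\ge cu^\eta$ at $\gamma_0$.

These two bounds give $P=u^{\theta+o(1)}$. Inserting them in the second relation of Eq. (C1) gives $J=u^{\theta-1+o(1)}$.

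To exclude a $\delta$-peak in $J$, integrate Eq. (1) against a smooth bump $\chi(u/r)$ over a short strain interval. Both $|\partial_u\chi(u/r)|$ and $|\mathcal L\chi(u/r)|$ are at most $C\min(1/r,\,r/u^2)$. By the upper bound on $P$, every term other than $\int J\chi$ is $O(r^\eta)$. The weight of $J$ at the gap therefore vanishes at almost every strain, which gives Eq. (10).

## Appendix D: Avalanches and waiting times

Let $x_0=x_g-u$, so that $\lambda(x_0)=1/t_0$. Call blocks below $x_0$ *fast* and the others *slow*. Barriers within $\epsilon$ of $x_0^\alpha$ account for a fraction $O(\epsilon)$ of events. We discard them and let $\epsilon\to0$ last. Fast blocks then yield in times much shorter than $t_0$, and each slow block has a rate at most $e^{-\epsilon/T}/t_0$.

*Offspring:* At an event, each of the $N$ blocks is kicked below $x_0$ independently, with probability $O(1/N)$. The arrivals thus form a Poisson process of intensity $\mathcal LP(x)$. Successive events are independent, because a finite number of them changes $P$ by a vanishing amount.

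A fast block lives for a vanishing strain, so it yields before it moves. It may need $k\ge1$ yields to climb above $x_0$. Since $\rho$ is bounded and the depth is at most $\ell$, $\mathrm{Prob}(k>n)\le(\ell\sup\rho)^n/n!$. We count all $k$ yields as offspring of the event that delivered the kick.

The number of offspring is then compound Poisson, with finite moments. Iterating $J=\mathcal LP+\int\rho J$ for $x<x_0$ sums over these repeated yields. The mean number of offspring is therefore $\int_{x<x_0}J=1-Q(u)$.

*Clusters are avalanches:* A slow event and its fast descendants form a Galton–Watson cluster, which lasts much less than $t_0$. It is an avalanche provided that no slow block yields within $t_0$ of it.

For $h=0$ this is immediate, since the total slow rate is at most $Ne^{-\epsilon/T}/t_0\ll1/t_0$.

For $h>0$, the number of blocks at a barrier $E<E_g$ is $N\dot\gamma J/\lambda\sim e^{(h+E-E_g)/T}$. Depths smaller than $u_h$ thus hold exponentially many blocks, which self-average. They yield as a Poisson process of rate

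$$N\dot\gamma\,Q(u_h)=1/t_g,$$

which is much smaller than $1/t_0$ when $u>u_h$. Each of these events starts a subcritical family of blocks deeper than $u_h$, which ends in a time much shorter than $t_g$. (A band of width $\epsilon$ around $u_h$ is discarded as above.) This is a Poisson cluster process in the sense of Ref. [19]. During an avalanche only one such family is present. It has finitely many slow members, each of rate much smaller than $1/t_0$, so the condition holds again.

*Sizes:* For a Galton–Watson process with offspring numbers $n_i$, the total size obeys [20]

$$P(S)=S^{-1}\,\mathrm{Prob}(n_1+\dots+n_S=S-1).$$

The sum has mean $S(1-Q)$ and variance $S\sigma^2$. For $Q\to0$ at fixed $SQ^2$, the local central limit theorem gives Eq. (12).

*Waiting times:* Exactly one event per avalanche is followed by a pause longer than $t_0$, a counting argument familiar from extremal dynamics [21]. For $u>u_h$, this gives

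$$\mathrm{Prob}(\Delta t>t_0)=1/\langle S\rangle=Q(u).$$

For $t_0$ of order $t_g$, families are effectively instantaneous and have mean size $1/Q(u_h)$. A fraction $Q(u_h)$ of events ends a family, and is followed by an exponential pause of mean $t_g$. The two regimes together give Eq. (14).
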